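\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\define}{\stackrel{\mbox{\tiny def}}{=}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ud}{{\rm d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vk}{{\bf k}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vt}{{\bf t}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{\Large\bf The quantum field theory limit of the Mattis model}
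\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the short- and long distance cutoffs from all fermion correlation functions of the Mattis model of interacting fermions in 2+1 dimensions. The limits exist as tempered distributions at every temperature and for all stable couplings, as conjectured by de Woul and Langmann. We compute them in closed form and find that they obey Wick's rule: the limit is a generalized free fermion field with an anomalous dimension. The error is of first order in the short distance cutoff, and this order is optimal. Existence of the limit and Wick's rule are also proved for general momentum dependent interactions, with the two cutoffs removed at any relative speed.
\end{abstract}

\section{Introduction}
The Mattis model is a quantum field theory (QFT) model of interacting fermions in two spatial dimensions (2D). It originates in \cite{Mattis}, and it has been proposed as an effective description of lattice fermions near half filling \cite{EL,dWLreview}. De Woul and Langmann \cite{dWL} constructed and solved it in the presence of two cutoffs. They removed the cutoffs from the fermion two-point function at zero temperature, and they conjectured that this is possible for all fermion correlation functions at all temperatures. Here we prove the conjecture, compute the limit, and determine how fast it is approached.

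\subsection{The conjecture}
The model consists of two orthogonal sets of parallel chains, $s=\pm$, in a box of side $L$. The distance $a$ between neighboring chains is the ultraviolet (UV) cutoff, and $L$ is the infrared (IR) cutoff. Every chain carries right- and left movers, $r=\pm$, so there are four fermion fields $\psi_\alpha$, $\alpha=(r,s)$. Their densities interact with strength $\gamma_1$ within one set of chains, and with strength $\gamma_2$ between the two sets. The model is stable for
\begin{equation}\label{stable}
|\gamma_1|<1,\qquad |\gamma_2|<1+\gamma_1 .
\end{equation}
Put
\begin{equation}\label{ABK}
\begin{gathered}
A=1-\frac{\gamma_2^2}{(1+\gamma_1)^2},\qquad B=\sqrt{\frac{1-\gamma_1}{1+\gamma_1}},\\
K=\frac12\Bigl(\frac{\sqrt A}{B}+\frac{B}{\sqrt A}\Bigr),\qquad v=\sqrt{A(1-\gamma_1^2)} .
\end{gathered}
\end{equation}
The renormalized fields are $\Psi^\pm_\alpha=(\ee^{\gamma_E}\pi/a)^{(K-1)/2}\psi^\pm_\alpha$, where $\psi^-=\psi$, $\psi^+=\psi^\dag$, and $\gamma_E$ is Euler's constant. Conjecture~4.5 in \cite{dWL} states that
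\begin{equation}\label{conj}
\lim_{a\to0^+}\lim_{L\to\infty}\bigl\langle\Psi^{q_1}_{\alpha_1}(\vx_1,t_1)\cdots\Psi^{q_N}_{\alpha_N}(\vx_N,t_N)\bigr\rangle_\beta
\end{equation}
exists as a distribution for every $N$ and every inverse temperature $0<\beta\le\infty$.

\subsection{Summary of results}
Let $x_j$ and $y_j$ be the components of $\vx_j$ along and across the chains of the $j$th field. We prove that \eqref{conj} exists and equals
\begin{equation}\label{wick}
\sum_P\sgn(P)\prod_{(j,l)\in P}\delta_{q_j,-q_l}\,\delta_{\alpha_j,\alpha_l}\,\delta(y_j-y_l)\,G_{\alpha_j}(x_j-x_l,t_j-t_l).
\end{equation}
The sum is over the partitions $P$ of $\{1,\dots,N\}$ into pairs $j<l$, with the usual fermion sign, and
\begin{equation}\label{GMattis}
\begin{gathered}
G_{r,s}(x,t)=\frac{\cC}{2\pi}\,\ell_v(rx,t)^{-(K+1)/2}\,\ell_v(-rx,t)^{-(K-1)/2},\\
\ell_v(x,t)\define\frac{\ii\beta v}{\pi}\sinh\frac{\pi(vt-x)}{\beta v},
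\end{gathered}
\end{equation}
with the elementary constant $\cC$ in \eqref{Cclosed}. Real times are reached from the strip $-\beta<\Im t<0$. The error at non-zero $a$ is $O(a)$, and this cannot be improved unless $\gamma_1=\gamma_2=0$ (Theorem~\ref{thmMattis}).

Formula \eqref{wick}, with another explicit function $G_\alpha$, holds for every strictly stable interaction potential that is H\"older continuous in the allowed momentum transfers. It also holds if $a\to0^+$ and $L\to\infty$ simultaneously (Theorem~\ref{thmMain}). No smallness of the interaction is assumed.

We obtain two further limits. If the fermions are kept on chains with fixed labels, the limit is in general not Gaussian; for the Mattis model it is one massless Thirring model per chain (Theorem~\ref{thmChains}). The densities converge to free bosons with 2D dispersion relations, independent of the fermions (Proposition~\ref{propDens}).

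A smeared field is a sum over about $1/a$ chains with weights $\sqrt a$, so \eqref{wick} is a central limit theorem. The chains are not independent, however, and the correlation functions are singular at real times. Our main tool is a representation of the coupling between two chains as a matrix element of a uniformly bounded operator (Proposition~\ref{propStructure}). Bessel's inequality then takes the place of a mixing estimate.

\subsection{Related work}
Models of this type were also introduced by Hlubina \cite{Hlubina} and Luther \cite{Luther}. Mastropietro \cite{M2} proved Luttinger-liquid behavior for a related model with one set of chains. The closest earlier result is the case $N=2$, $\beta=\infty$ of \eqref{wick}--\eqref{GMattis}, which is Result~4.4 in \cite{dWL}, where $\cC$ is given as an integral. To our knowledge the other cases of the conjecture were open. The UV limit of the boson sector is used in \cite{dWLgauge}.

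In one dimension, the thermal correlation functions of the Luttinger model were computed in \cite{HSU}. Constructions of the massless Thirring model and of an extension of it are given in \cite{CRW,M1,LM}.

Arrays of chains with forward scattering are known in physics as sliding Luttinger liquids \cite{EFKL,VC}, and their exponents are averages over the transverse momentum. Mukhopadhyay, Kane and Lubensky \cite{MKL} found that a second, crossing array renormalizes the couplings in these averages. The matrix $h_s$ in \eqref{hs} is a version of their renormalized couplings.

Central limit theorems for fermions go back to Hudson \cite{Hudson}; see \cite{GVV} for mixing quantum systems. We use the Gaussian bound for discrete Gaussian measures (cf.\ \cite{FP}) and the standard passage from complex to real times \cite{SW}.

\subsection{Notation and conventions}
We follow \cite{dWL}, but write $a$ for $\tilde a$ and set the Fermi velocity and the renormalization length equal to $1$. Always $0<a\le1\le L$, with $L/a$ an odd integer. The {\em QFT limit} is $(a,L)\to(0,\infty)$ with no further restriction. We write $x_{jl}=x_j-x_l$ etc., and $\sigma_3={\rm diag}(1,-1)$. Formulas for $\beta=\infty$ are the obvious limits, e.g.\ $\ell_v=\ii(vt-x)$. Since $\Re\ell_v>0$ for $-\beta<\Im t<0$, we use principal branches.

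The letter $C$ denotes constants that depend only on $N$, $\beta$, the interaction, and a bound on the imaginary parts of the times. In particular they do not depend on the cutoffs.

\subsection{Plan of paper}
Section~\ref{sec2} defines the models and their correlation functions. Section~\ref{sec3} contains the estimates at finite cutoffs, and Section~\ref{sec4} the limit theorems. We end with remarks in Section~\ref{sec5}. The longer proofs are in Appendices~\ref{appA} and~\ref{appB}.

\section{Prerequisites}\label{sec2}
\subsection{The model}
The field $\psi_\alpha(\vx)$ is defined at the points $\vx=x\ve_s+y\ve_{-s}$ with $-L/2\le x,y<L/2$ and $y\in a\Z$. We call $c=(r,s,y)$ a {\em channel}. The fields $\psi_c(x)\define\sqrt a\,\psi_\alpha(\vx)$ are canonical antiperiodic 1D fermion fields of chirality $r$, in the Dirac sea representation. The densities are $J_\alpha=\;:\!\psi_\alpha^\dag\psi_\alpha\!:$, with Fourier coefficients
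\[
\hat J_\alpha(\vp)=a\sum_y\int\ud x\,J_\alpha(\vx)\ee^{-\ii\vp\cdot\vx},\qquad
\vp\in\Lambda_s^*\define\Bigl\{\vp\in\frac{2\pi}L\Z^2:\ |p_{-s}|<\frac\pi a\Bigr\}.
\]

\begin{definition}
Let $Q=[-\pi,\pi]^2$. A function $h$ from $\R^2$ to the Hermitian $4\times4$ matrices is {\em admissible} if $h(-\vk)=\overline{h(\vk)}$, $h=1$ outside $Q$, and the restriction of $h$ to $Q$ is positive definite and H\"older continuous with some exponent $0<\vartheta\le1$. The corresponding Hamiltonian is
\begin{equation}\label{H}
H=\frac{\pi a}{L^2}\sum_{\alpha,\alpha'}\ \sum_{\vp\in\Lambda^*_s\cap\Lambda^*_{s'}}h_{\alpha\alpha'}(a\vp):\!\hat J_\alpha(-\vp)\hat J_{\alpha'}(\vp)\!: .
\end{equation}
\end{definition}

For $h=1$ this is the free Hamiltonian \cite[Proposition~2.5(b)]{dWL}. Thus \eqref{H} is the general solvable Hamiltonian of \cite[Section~5, Remark~8]{dWL}, with the potential scaled and cut off as in the Mattis model. The Mattis model itself is
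\begin{equation}\label{hMattis}
h_{\alpha\alpha'}=\delta_{\alpha,\alpha'}+\gamma_1\delta_{s,s'}\delta_{r,-r'}+\tfrac12\gamma_2\delta_{s,-s'}\quad\text{on }Q.
\end{equation}
This matrix has the eigenvalues $1-\gamma_1$ and $1+\gamma_1\pm\gamma_2$, so it is admissible exactly when \eqref{stable} holds. From now on $h$ is admissible and $0<\beta\le\infty$.

\subsection{Bosonization}
On the space $\bigoplus_cL^2(\R/L\Z)$ we use the {\em bilinear} form $(f,g)=\sum_c\int f_cg_c$, and we put $\cJ(f)=\sum_c\int f_c:\!\psi_c^\dag\psi_c\!:$. The plane waves $(\sqrt a/L)\ee^{\ii\vp\cdot\vx}$ of flavor $\alpha$, $\vp\in\Lambda_s^*$, form an orthonormal basis. A {\em multiplier} is an operator that acts on the plane waves of momentum $\vp$ by a matrix. Three important multipliers are
\[
h=h(a\vp),\qquad D={\rm diag}(rp_s),\qquad M\define h^{1/2}Dh^{1/2}.
\]
They are self-adjoint, and $h$, $\ii D$, $\ii M$ map real functions to real functions. Hence $(f,\phi(M)g)=(\phi(-M)f,g)$.

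We take the following facts from \cite[Proposition~2.5, Lemma~2.7, Proposition~2.8]{dWL}. First,
\begin{equation}\label{ccr}
[\cJ(f),\cJ(g)]=\frac1{2\pi}(f,Dg).
\end{equation}
Second, let $\hat\jmath_c(p)=\int\ud x\,\ee^{-\ii px}:\!\psi^\dag_c\psi_c\!:$ for $p\in(2\pi/L)\Z$. The charges $N_c=\hat\jmath_c(0)$ take arbitrary integer values, and each charge sector is a copy of the boson Fock space of the modes with $p\ne0$. There are unitary Klein factors $R_c$ that commute with these modes and anticommute for different channels, and $R_c^{-r}$ lowers $N_c$ by one. Third, $\psi_c(x)$ is the limit $\epsilon\to0^+$, after smearing, of
\begin{equation}\label{vertex}
\frac1{\sqrt{2\pi\epsilon}}\,\ee^{\ii r\pi xN_c/L}R_c^{-r}\ee^{\ii r\pi xN_c/L}\exp\Bigl(\frac{2\pi r}L\sum_{p\ne0}\frac{\hat\jmath_c(p)}p\ee^{\ii px-\epsilon|p|/2}\Bigr).
\end{equation}
As in \cite{dWL}, correlation functions are defined with the operators \eqref{vertex} and their adjoints, and $\epsilon\to0^+$ is taken before any other limit.

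\subsection{Renormalized correlation functions}
Let $[\,\cdot\,]_{ss}$ denote the $2\times2$ block with flavors $(\pm,s)$. For $|k|\le\pi$ define
\begin{equation}\label{hs}
h_s(k)\define\bigl([h(k\ve_{-s})^{-1}]_{ss}\bigr)^{-1}.
\end{equation}
The eigenvalues of $\sigma_3h_s(k)$ are $v_s^+(k)>0$ and $-v^-_s(k)<0$. Put
\begin{equation}\label{rho}
\rho_s^\pm(k)=\frac{h_s\pm v_s^\mp\sigma_3}{v_s^++v_s^-},\qquad K_s(k)=\frac{{\rm tr}\,h_s}{v_s^++v_s^-}\ge1,\qquad K_s=\int_{-\pi}^\pi\frac{\ud k}{2\pi}K_s(k).
\end{equation}
Then $(\rho_s^\pm)_{rr}=(K_s(k)\pm r)/2$. For \eqref{hMattis}, $h_s$ has the eigenvalues $A(1+\gamma_1)$ and $1-\gamma_1$ on $(1,1)$ and $(1,-1)$. In that case $v^\pm_s=v$, $K_s=K$, and
\begin{equation}\label{rhoMattis}
\rho_s^\pm=\frac12\begin{pmatrix}K\pm1&K'\\K'&K\mp1\end{pmatrix},\qquad K'=\frac12\Bigl(\frac{\sqrt A}B-\frac B{\sqrt A}\Bigr).
\end{equation}

We set $\Psi^q_\alpha\define(\ee^{\gamma_E}\pi/a)^{(K_s-1)/2}\psi^q_\alpha$ and
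\[
\cG_N\define a^{N/2}\bigl\langle\Psi^{q_1}_{\alpha_1}(\vx_1,t_1)\cdots\Psi^{q_N}_{\alpha_N}(\vx_N,t_N)\bigr\rangle_\beta ,
\]
with the time evolution and the Gibbs state (or ground state) of $H$. The natural domain for the times $\vt=(t_1,\dots,t_N)$ is the closure of the tube
\[
\cT=\{\vt\in\mathbb C^N:\ \Im t_1<\dots<\Im t_N<\Im t_1+\beta\}.
\]
Fix $\veta\in\R^N$ with $\ii\veta\in\overline\cT$; real times correspond to $\veta=0$. For $f_j\in\cS(\R^3)$ put
\begin{equation}\label{W}
W_N(f_1,\dots,f_N)\define\lim_{\epsilon\to0^+}a^{N/2}\sum_{y_1,\dots,y_N}\int\ud^Nx\,\ud^Nt\ \cG_N(\vt+\ii\veta)\prod_jf_j(\vx_j,t_j).
\end{equation}
This is the correlation function in \eqref{conj} as a distribution, with Riemann sums $a\sum_y$ across the chains. All results below hold for every such $\veta$.

\section{Correlation functions at finite cutoffs}\label{sec3}
For $\vt\in\cT$ let $d$ be the minimum of $1$, the gaps $\Im(t_{j+1}-t_j)$, and $\beta-\Im(t_N-t_1)$. We write $\cP$ for any bound of the form $C(d^{-1}+\sum_j|x_j|+\sum_j|t_j|)^C$.

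\subsection{Uniform bounds}
By charge conservation, $\cG_N$ vanishes unless the configuration is {\em neutral}, i.e.\ the $q_j$ add up to zero in each channel. For a neutral configuration the product of the Klein factors is a sign $\kappa$. It is the sign of a permutation that groups the indices by channel and keeps the order within each channel.\footnote{In particular $\kappa=1$ if only one channel occurs. The formula for four Klein factors at the end of \cite[Section~3.3]{dWL} has to be modified in this case.} Let
\[
g_j\define(1+D^2)^{-1/2}\delta_j ,
\]
where $\delta_j$ is the Dirac delta at $x_j$ in the channel $c_j$. Then $\|g_j\|\le C$, and vectors $g_j$ in different channels are orthogonal.

\begin{proposition}\label{propStructure}
For neutral configurations and $\vt\in\cT$,
\begin{equation}\label{structure}
\cG_N=\kappa\,\Theta\,\ee^X\prod_jz_{\alpha_j}^{1/2},\qquad X=\sum_{j\le l}(g_j,Y_{jl}\,g_l),
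\end{equation}
where $X$ and $\Theta$ are holomorphic in $\vt$, and:

\noindent{\bf(a)} $Y_{jl}$ is a multiplier with $\|Y_{jl}\|\le\cP$. It is determined by the variables $q,\alpha,x,t$ of the points $j$ and $l$, and it does not depend on $y_j,y_l$.

\noindent{\bf(b)} $\Re X\le C\ln(2/d)$.

\noindent{\bf(c)} $|\Theta|\le C$ and $|\Theta-1|\le\cP/L$.

\noindent{\bf(d)} The constants $z_\alpha=z_\alpha(a,L)$ satisfy $0<z_\alpha\le C$.
\end{proposition}
\noindent({\em Proof:} See Appendix~\ref{appA}.)

\medskip
The next lemma transfers such bounds to the boundary of the tube. Choose $\veta'$ with $\ii\veta'\in\cT$, and put $\veta(\tau)=\veta+\tau(\veta'-\veta)$ and $\partial=\ii(\veta'-\veta)\cdot\nabla_\vt$.

\begin{lemma}\label{lemBV}
Let $G$ be holomorphic in $\cT$ with $|G|\le\cP$, and let $G_\tau(f)=\int\ud^Nt\,G(\vt+\ii\veta(\tau))f(\vt)$ for $f\in\cS(\R^N)$. If $n$ is at least the exponent in $\cP$, then
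\begin{equation}\label{BV}
\lim_{\tau\to0^+}G_\tau(f)=\sum_{m=0}^n\frac{G_1(\partial^mf)}{m!}+\int_0^1\ud\tau\,\frac{\tau^n}{n!}\,G_\tau(\partial^{n+1}f),
\end{equation}
with absolutely convergent integrals.
\end{lemma}
\noindent{\em Proof:} We have $\ud G_\tau(f)/\ud\tau=-G_\tau(\partial f)$, and $d\ge\tau/C$ at $\veta(\tau)$. Apply Taylor's formula at $\tau=1$. \qed

\medskip
Parts (a)--(c) are proved uniformly in $\epsilon$. Thus the limit \eqref{W} exists and is given by \eqref{BV}. Moreover, pointwise limits in $\cT$ that are dominated by $\cP$ imply limits of distributions, and error bounds proportional to $\cP$ carry over in the same way.

\subsection{Wick's rule}
\begin{theorem}\label{thmWick}
For all $f_j\in\cS(\R^3)$ there is a constant $C_f$, independent of $a$ and $L$, such that
\[
\Bigl|W_N(f_1,\dots,f_N)-\sum_P\sgn(P)\prod_{(j,l)\in P}W_2(f_j,f_l)\Bigr|\le C_f\Bigl(a+\frac1L\Bigr).
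\]
\end{theorem}
\noindent{\em Proof:} Both terms vanish for odd $N$, so let $N=2n$. By Lemma~\ref{lemBV} we can fix the $x_j$ and $\vt\in\cT$. It is then enough to bound the sums over the $y_j$ by $(a+1/L)\cP$, for test functions with $|f_j(y)|\le(1+y^2)^{-1}$.

A neutral configuration occupies at most $n$ channels. The prefactor in \eqref{W} is $a^n$, and each free sum over $y$ gives at most $C/a$. Hence, in both terms, the configurations with fewer than $n$ channels contribute at most $a\cP$, and replacing $\Theta$ by $1$ causes an error at most $\cP/L$.

A configuration with $n$ channels determines a pairing $P$, with $\kappa=\sgn(P)$, and one coordinate $y^m$ for each pair. Write $X=X_0+\Delta$, where $X_0$ contains the terms inside the pairs, and
\[
\Delta=\sum_{m<m'}\Delta_{mm'}(y^m,y^{m'})
\]
contains the terms that join two pairs. The corresponding term in the Wick sum has the exponent $X_0$, which by (a) does not depend on the $y^m$. By Taylor's formula and (b),
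\begin{equation}\label{taylor}
|\ee^X-\ee^{X_0}(1+\Delta)|\le|\Delta|^2\max(|\ee^X|,|\ee^{X_0}|)\le\cP|\Delta|^2 .
\end{equation}

Each $\Delta_{mm'}(y,y')$ is a sum of four terms $(g_j,Y_{jl}g_l)$. We use this expression for all $y,y'$ and drop the condition that the channels are distinct, again with an error at most $a\cP$. As $y$ varies, the vectors $g_j$ form a bounded orthogonal family, and the same holds for $y'$ and $g_l$. Therefore the matrix $\Delta_{mm'}$ has norm at most $\cP$ as an operator on $\ell^2$. Let $\varphi$ and $\varphi'$ be the products of the test functions in the two pairs. Then
\begin{align*}
a^2\Bigl|\sum_{y,y'}\varphi(y)\varphi'(y')\Delta_{mm'}(y,y')\Bigr|&\le a^2\cP\|\varphi\|_{\ell^2}\|\varphi'\|_{\ell^2}\le a\cP,\\
a^2\sum_{y,y'}|\varphi(y)\varphi'(y')|\,|\Delta_{mm'}(y,y')|^2&\le a^2\cP\|\varphi\|_{\ell^1}\|\varphi'\|_{\ell^\infty}\le a\cP.
\end{align*}
The other $n-2$ sums, with their factors $a$, are bounded. \qed

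\section{Quantum field theory limit}\label{sec4}
\subsection{Fermions on fixed chains}
Let $M(\vk)=h(\vk)^{1/2}{\rm diag}(rk_s)h(\vk)^{1/2}$, and define $\cC_\alpha>0$ by
\begin{equation}\label{Calpha}
\ln\cC_\alpha=-\frac1{4\pi}\int_Q\ud^2k\Bigl[\bigl(h(\vk)^{1/2}|M(\vk)|^{-1}h(\vk)^{1/2}\bigr)_{\alpha\alpha}-\frac{K_s(k_{-s})}{|k_s|}\Bigr].
\end{equation}
The integral converges absolutely; see Appendix~\ref{appZ}.

\begin{theorem}\label{thmChains}
Fix a neutral configuration with $y_j=an_j$, $n_j\in\Z$, and $\vt\in\cT$.

\noindent{\bf(a)} At fixed $a$, $\cG_N$ has a limit as $L\to\infty$.

\noindent{\bf(b)} In the QFT limit with fixed $n_j$, $\cG_N$ converges to
\[
\kappa\prod_j\sqrt{\frac{\cC_{\alpha_j}}{2\pi}}\prod_{\substack{j<l\\s_j=s_l}}\exp\Bigl(q_jq_l\int_{-\pi}^\pi\frac{\ud k}{2\pi}\,\ee^{\ii kn_{jl}}\sum_\pm\rho^\pm_{s_j}(k)_{r_jr_l}\ln\ell_{v^\pm_{s_j}(k)}(\pm x_{jl},t_{jl})\Bigr).
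\]
\end{theorem}
\noindent({\em Proof:} See Appendix~\ref{appChains}.)

\medskip
By Lemma~\ref{lemBV}, these limits also hold at real times, as distributions in the $x_j$ and $t_j$. In the Mattis model $\rho^\pm_s$ and $v_s^\pm$ are constant, so only terms with $n_j=n_l$ remain. The chains then decouple, even for $\gamma_2\neq0$, and each has the correlation functions of a massless Thirring model with velocity $v$.

\subsection{Fermion correlation functions}
\begin{theorem}\label{thmMain}
Let $h$ be admissible, $0<\beta\le\infty$, and $N\in\mathbb N$. Then the QFT limit of $W_N$ and the iterated limit $\lim_{a\to0^+}\lim_{L\to\infty}W_N$ exist in $\cS'(\R^{3N})$. Both are given by \eqref{wick}, at the times $t_j+\ii\eta_j$, with
\begin{equation}\label{Ggeneral}
G_{r,s}(x,t)=\frac{\cC_{r,s}}{2\pi}\exp\Bigl(-\int_{-\pi}^\pi\frac{\ud k}{2\pi}\sum_\pm\frac{K_s(k)\pm r}2\ln\ell_{v_s^\pm(k)}(\pm x,t)\Bigr).
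\end{equation}
On the boundary of the strip $-\beta<\Im t<0$, this means the distributional boundary value.
\end{theorem}
\noindent{\em Proof:} The limit $L\to\infty$ exists by Theorem~\ref{thmChains}(a), Lemma~\ref{lemBV} and dominated convergence. So it suffices to treat the QFT limit. For $N=2$ the exponent $X$ does not depend on the common value $y$ of $y_1$ and $y_2$. Thus $W_2$ is a Riemann sum in $y$, and Theorem~\ref{thmChains}(b) gives its limit. Theorem~\ref{thmWick} now gives the limit for all $N$ on product test functions. The Banach--Steinhaus theorem and the kernel theorem extend it to $\cS(\R^{3N})$. \qed

\subsection{The Mattis model}
For \eqref{hMattis}, formula \eqref{Ggeneral} reduces to \eqref{GMattis}. Theorem~\ref{thmMain} therefore proves the conjecture of \cite{dWL}. We can also evaluate the constant and find the rate of convergence. Let $W_N^a=\lim_{L\to\infty}W_N$ and $W_N^0=\lim_{a\to0^+}W^a_N$.

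\begin{theorem}\label{thmMattis}
Consider the Mattis model with couplings as in \eqref{stable}, and $0<\beta\le\infty$.

\noindent{\bf(a)} With $\varrho=(2+2\sqrt A)^{1/2}$, the constant $\cC=\cC_\alpha$ is given by
\begin{equation}\label{Cclosed}
\ln\cC=K\Bigl(2-\varrho+\ln\frac{\varrho(\varrho+2)}4\Bigr)+\Bigl(K\sqrt A-B-\frac1B\Bigr)\ln\Bigl(1+\frac2\varrho\Bigr).
\end{equation}

\noindent{\bf(b)} $(W_N^a-W_N^0)(f_1,\dots,f_N)=O(a)$ for all $N$ and all $f_j\in\cS(\R^3)$.

\noindent{\bf(c)} If $(\gamma_1,\gamma_2)\ne(0,0)$, there are flavors and test functions for which the truncated part of $W_4^a$, divided by $a$, has a non-zero limit. Hence the order $a$ in (b) and in Theorem~\ref{thmWick} is optimal.
\end{theorem}
\noindent({\em Proof:} See Appendix~\ref{appMattis}.)

\subsection{Density correlation functions}
Let $h$ again be any admissible function, $h_0=h({\bf0})$, and $M_0=h_0^{1/2}{\rm diag}(rp_s)h_0^{1/2}$.

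\begin{proposition}\label{propDens}
Replace any number of the fields $\Psi$ in \eqref{W} by rescaled densities $\sqrt aJ_\alpha$, regularized by the factor $\ee^{-\epsilon|p_s|/2}$. Then the QFT limit exists. It is the product of \eqref{wick} for the remaining fermions and the boson Wick sum with the two-point function
\begin{equation}\label{JJ}
\int_{\R^2}\frac{\ud^2p}{(2\pi)^3}\,\ee^{\ii\vp\cdot\vx}\Bigl(h_0^{-1/2}\frac{M_0\,\ee^{-\ii M_0t}}{1-\ee^{-\beta M_0}}h_0^{-1/2}\Bigr)_{\alpha\alpha'} .
\end{equation}
\end{proposition}
\noindent({\em Proof:} See Appendix~\ref{appDens}.)

\section{Final remarks}\label{sec5}
\noindent{\bf1.} The limit was expected in \cite{dWL} to be non-trivial. This is true in the sense that the fermions have an anomalous dimension when $K_s>1$. However, all truncated functions with more than two points vanish, and no admissible interaction changes this. To see non-Gaussian behavior one has to resolve single chains, as in Theorem~\ref{thmChains}.

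\medskip
\noindent{\bf2.} Smearing in time cannot be omitted when $K_s>1$. At equal real times, the anticommutator of $\Psi^-_\alpha$ and $\Psi^+_\alpha$ is the canonical one multiplied by $(\ee^{\gamma_E}\pi/a)^{K_s-1}$, which diverges.

\medskip
\noindent{\bf3.} In the Mattis model, $K=1$ exactly on the curve $\gamma_2^2=2\gamma_1(1+\gamma_1)$. On this curve the two interactions compensate each other. The limiting fermions are then, up to normalization, ordinary free fermions with velocity $1-\gamma_1$.

\medskip
\noindent{\bf4.} Our proofs use that the charge of every channel is conserved. They do not cover hopping between chains, and they make no statement about the lattice model that motivates the Mattis model.

\appendix
\section{Finite cutoffs: additional details}\label{appA}
In this appendix we prove Proposition~\ref{propStructure}. We use the functions
\begin{gather*}
S(\omega)=\frac\omega2\coth\frac{\beta\omega}2,\qquad
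E_t(\omega)=\frac{\ee^{-\ii\omega t}}{\omega(1-\ee^{-\beta\omega})}=\frac{S(\omega)+\omega/2}{\omega^2}\,\ee^{-\ii\omega t},
\end{gather*}
with the convention $S(0)=0$, and $\phi^1(\omega)=(1+\omega^2)^{-1/2}$. We fix an even continuous function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\subsection{Resolvent bounds}
Define positive matrix-valued measures by
\[
\mu_\vp(\phi)=\bigl(h^{1/2}\phi(M)h^{1/2}\bigr)(\vp),\qquad
\mu^s_{p,k}(\phi)=h_s^{1/2}\phi\bigl(p\,h_s^{1/2}\sigma_3h_s^{1/2}\bigr)h_s^{1/2},
\]
with $h_s=h_s(k)$. The second measure has two atoms, and the cases $\phi=1$ and $\phi=1/\omega$ fix their weights:
\begin{equation}\label{atoms}
\mu^s_{p,k}(\phi)=\sum_\pm v_s^\pm\rho_s^\pm\,\phi(\pm v^\pm_sp).
\end{equation}

\begin{lemma}\label{lemRes}
For real $\lambda\neq0$ let $\mathcal R_\lambda=(D-\ii\lambda h^{-1})^{-1}=h^{1/2}(M-\ii\lambda)^{-1}h^{1/2}$.

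\noindent{\bf(a)} $\|\mathcal R_\lambda(D-\ii\lambda)\|+\|(D-\ii\lambda)\mathcal R_\lambda\|\le C$.

\noindent{\bf(b)} For $\lambda\ge1$ and $a\vp\in Q$,
\[
\Bigl\|\bigl([\mu_\vp]_{ss}-\mu^s_{p_s,ap_{-s}}\bigr)\Bigl(\frac1{\omega-\ii\lambda}\Bigr)\Bigr\|\le\frac{C\lambda}{(\lambda+|p_s|)^2}\Bigl(|ap_s|^\vartheta+\frac\lambda{\lambda+|p_{-s}|}\Bigr).
\]
\end{lemma}
\noindent{\em Proof.} We have $\|\mathcal R_\lambda\|\le C/|\lambda|$ and $\mathcal R_\lambda(D-\ii\lambda)=1+\ii\lambda\mathcal R_\lambda(h^{-1}-1)$, and similarly in the other order. This gives (a).

For (b), put $U=h(a\vp)^{-1}$ and $\bar s=-s$. By the Schur complement formula,
\[
\bigl([\mathcal R_\lambda]_{ss}\bigr)^{-1}=p_s\sigma_3-\ii\lambda U_{ss}+\lambda^2U_{s\bar s}(p_{\bar s}\sigma_3-\ii\lambda U_{\bar s\bar s})^{-1}U_{\bar ss}.
\]
Compare this with $p_s\sigma_3-\ii\lambda h_s(ap_{\bar s})^{-1}$. By H\"older continuity, $\|U_{ss}-h_s^{-1}\|\le C|ap_s|^\vartheta$. Part (a), which also applies to $2\times2$ blocks, bounds the last term by $C\lambda^2/(\lambda+|p_{\bar s}|)$. It bounds the inverses of the two matrices being compared by $C/(\lambda+|p_s|)$. The resolvent identity gives (b). \qed

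\subsection{The exact formula}
Let $\epsilon>0$. In this subsection and the next, $\delta_j$ and $g_j$ include the factor $\ee^{-\epsilon|D|/2}$. Let $\iota_j$ be the oriented indicator function of $[0,x_j]$ in the channel $c_j$, with the same factor. Put
\[
u_j=\sqrt{2\pi}\,h^{1/2}\delta_j,\qquad \xi(f)=\sqrt{2\pi}\,\cJ(h^{1/2}f).
\]
By \eqref{ccr}, $[\xi(f),\xi(g)]=(f,Mg)$. Moreover $H=\frac12\sum_e:\!\xi(e)\xi(\bar e)\!:$, summed over an orthonormal eigenbasis of $M$.

If $Me=\omega e$ with $\omega>0$, then $b_e=\xi(\bar e)/\sqrt\omega$ is a boson annihilation operator. In each charge sector the $b_e$ differ from the free bosons by a Bogoliubov transformation and a shift of finitely many modes, so they are in the Fock representation. Let $P_0$ be the orthogonal projection onto $\ker M=h^{-1/2}\ker D$. For $f\in\ker M$ we have $\xi(f)=(\zeta,f)$, where the real vector $\zeta\in\ker M$ is an invertible linear function of the charges. Thus
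\[
H=\sum_{\omega>0}\omega\, b_e^\dag b_e+\tfrac12\|\zeta\|^2+{\rm const}.
\]
(For the Mattis model this is \cite[Theorem~3.1]{dWL}.) It follows that, for real smooth $F$,
\begin{equation}\label{weyl}
\langle\ee^{-\ii\xi(F)}\rangle_\beta=\Theta\,\ee^{-(F,S(M)F)/2},\qquad\Theta\define\langle\ee^{-\ii(\zeta,P_0F)}\rangle_\beta .
\end{equation}

Let the times be real. A Klein factor is a shift of one charge multiplied by a sign that depends on the charges. Since $H$ conserves the charges, the signs in a neutral product combine to $\kappa$, and we can work with the plain shifts. For the moment let the charges take all real values. The shift is then $\ee^{\ii\theta_c^0}$, with $[\theta^0_c,N_{c'}]=-\ii\delta_{c,c'}$. Hence \eqref{vertex} becomes $(2\pi\epsilon)^{-1/2}\ee^{\ii\theta_c(x)}$, where
\[
\theta_c(x)=\theta_c^0+\frac{2\pi r}L\Bigl(xN_c+\sum_{p\ne0}\frac{\hat\jmath_c(p)}{\ii p}\ee^{\ii px-\epsilon|p|/2}\Bigr).
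\]
For $\theta_j=\theta_{c_j}(x_j)$ we have $\theta_j-\theta_{c_j}(0)=2\pi r_j\cJ(\iota_j)$, and \eqref{ccr} gives
\[
[\theta_j,\xi(f)]=-\ii(u_j,f),\qquad
[\theta_j,\theta_l]=\delta_{c_j,c_l}\frac{2\pi\ii r_j}L\sum_p\frac{\sin px_{jl}}p\,\ee^{-\epsilon|p|},
\]
where the term $p=0$ is $x_{jl}$. The equations of motion are $\ii[H,\xi(f)]=\xi(\ii Mf)$ and $\ii[H,\theta_j]=-\xi(u_j)$. Therefore
\begin{gather*}
\theta_j(t_j)=\theta_{c_j}(0)+\xi(w_j),\qquad w_j\define\sqrt{2\pi}\,r_jh^{-1/2}\iota_j-\int_0^{t_j}\ud t\,\ee^{\ii Mt}u_j,\\
[\theta_j(t_j),\theta_l(t_l)]=[\theta_j,\theta_l]+\Bigl(u_j,\frac{\ee^{-\ii Mt_{jl}}-1}Mu_l\Bigr).
\end{gather*}
By neutrality the terms at $x=0$ cancel, so that $\sum_jq_j\theta_j(t_j)=\xi(F)$ with
\begin{equation}\label{F}
F=\sum_jq_jw_j,\qquad MF=\ii\sum_jq_j\ee^{\ii Mt_j}u_j .
\end{equation}
The Weyl relations give
\[
\ee^{-\ii q_1\theta_1(t_1)}\cdots\ee^{-\ii q_N\theta_N(t_N)}=\ee^{-\ii\xi(F)}\exp\Bigl(-\frac12\sum_{j<l}q_jq_l[\theta_j(t_j),\theta_l(t_l)]\Bigr).
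\]
Both sides commute with the charges and depend strongly continuously on their values. So this identity also holds for integer charges.

Now apply \eqref{weyl}, write $S=\chi S+(1-\chi)S$, and use the second identity in \eqref{F} for the part $(1-\chi)S$. We obtain the first formula in \eqref{structure}, with
\begin{gather}
z_\alpha=\Bigl(\frac{\ee^{\gamma_E}\pi}a\Bigr)^{K_s-1}\frac1{2\pi\epsilon}\,\ee^{-(u_j,\phi^1(M)u_j)/2}\qquad(\alpha_j=\alpha),\label{z}\\
\begin{split}
X={}&-\frac12\bigl(F,(\chi S)(M)F\bigr)-\frac12\sum_j\bigl(u_j,\phi^0(M)u_j\bigr)\\
&-\sum_{j<l}q_jq_l\Bigl[\bigl(u_j,\phi_{t_{jl}}(M)u_l\bigr)+\sigma_{jl}\Bigr],
\end{split}\label{X}
\end{gather}
where
\begin{gather*}
\phi^0=(1-\chi)\frac S{\omega^2}-\frac{\phi^1}2,\qquad
\phi_t=(1-\chi)E_t+\frac1{2\omega}\Bigl(\chi\ee^{-\ii\omega t}-\frac1{1+\omega^2}\Bigr),\\
\sigma_{jl}=\frac12[\theta_j,\theta_l]-\frac12\Bigl(u_j,\frac M{1+M^2}u_l\Bigr).
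\end{gather*}
Only $P_<F$ enters $X$ and $\Theta$, where $P_<={\bf1}_{|M|\le2}$, and this vector is entire in $\vt$. For $\epsilon>0$ both sides of \eqref{structure} are holomorphic in $\cT$ and continuous on $\overline\cT$. They agree at real times, and hence everywhere.

\subsection{Proof of parts (a)--(c)}
By Lemma~\ref{lemRes}(a), $\|(M-\ii\lambda)^{-1}u_j\|^2\le C\|(D-\ii\lambda)^{-1}\delta_j\|^2\le C/\lambda$ for $\lambda\ge1$. Thus
\begin{equation}\label{count}
\|{\bf1}_{|M|\le\lambda}u_j\|^2\le C\lambda\qquad(\lambda\ge1).
\end{equation}
The same lemma shows that $u_j=(1+M^2)^{1/2}Tg_j$, where
\[
T=\sqrt{2\pi}\,(1+M^2)^{-1/2}h^{1/2}(1+D^2)^{1/2},\qquad\|T\|\le C.
\]
For $\vt\in\cT$ and $j<l$ we also have
\begin{equation}\label{Edecay}
|E_{t_{jl}}(\omega)|\le C\ee^{-d|\omega|}/|\omega|\qquad(|\omega|\ge1).
\end{equation}

\noindent{\em Part (a).} The functions $(1+\omega^2)\phi^0$ and $(1+\omega^2)\phi_{t_{jl}}$ are bounded by $\cP$, so their terms in \eqref{X} have the required form. Next, $\iota_j$ is obtained from $g_j$ by the multiplier $(1+p_s^2)^{1/2}(\ee^{\ii p_sx_j}-1)/(\ii p_s)$. Hence
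\begin{equation}\label{wj}
P_<w_j=Y_jg_j,\qquad\|Y_j\|\le C(1+|x_j|+|t_j|),
\end{equation}
with a multiplier $Y_j$ that does not depend on $y_j$. This covers the first term in \eqref{X}. Finally,
\[
h^{1/2}\frac M{1+M^2}h^{1/2}-\frac D{1+D^2}=\frac12\sum_{\lambda=\pm1}\ii\lambda\,\mathcal R_\lambda(h^{-1}-1)(D-\ii\lambda)^{-1},
\]
which stays bounded when multiplied by $(1+D^2)^{1/2}$ on both sides. The rest of $\sigma_{jl}$ is
\begin{equation}\label{rest}
\frac12[\theta_j,\theta_l]-\pi\Bigl(\delta_j,\frac D{1+D^2}\delta_l\Bigr)=\delta_{c_j,c_l}\frac{\ii\pi r_j}L\sum_p\frac{\sin px_{jl}}{p(1+p^2)}\,\ee^{-\epsilon|p|}.
\end{equation}
This is $(g_j,Yg_l)$ for the diagonal multiplier $Y=\ii\pi r\,\ee^{-\ii p_sx_{jl}}\sin(p_sx_{jl})/p_s$. None of these multipliers depends on $\epsilon$, and $g_j$ converges in norm as $\epsilon\to0^+$.

\medskip
\noindent{\em Part (b).} The vector $F$ is real at real times. Integrating from $\Re t_j$ to $t_j$ and using \eqref{count} gives $\|\Im P_<F\|\le C$. Since $(\chi S)(M)$ is real, non-negative and bounded, the first term in \eqref{X} has real part at most $C$. The terms with $\phi^0$ are bounded, and $\sigma_{jl}$ is imaginary.

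For real $t$, the second term of $\phi_t(M)$ is $\ii$ times a real operator, so its contribution is imaginary. Adding an imaginary part to $t$ changes this term by a bounded function supported in $[-2,2]$, and hence changes its contribution by at most $C$. By \eqref{count}, \eqref{Edecay} and a dyadic decomposition in $|\omega|$, the first term of $\phi_t$ contributes at most $C\sum_{n\ge0}\ee^{-2^nd}\le C\ln(2/d)$.

\medskip
\noindent{\em Part (c).} For $\beta=\infty$ we have $\zeta=0$ and $\Theta=1$. Otherwise $\zeta$ ranges over a lattice, with weights $\ee^{-\beta\|\zeta\|^2/2}$. By Poisson summation, $\sum_\zeta\ee^{-\beta\|\zeta-f\|^2/2}$ is largest at $f=0$. Completing the square gives
\begin{equation}\label{gauss}
\langle\ee^{(\zeta,f)}\rangle_\beta\le\ee^{\|f\|^2/(2\beta)},\qquad\langle|(\zeta,f)|^n\rangle_\beta\le C_n\|f\|^n
\end{equation}
for real $f$. Thus $|\Theta|\le C$. By symmetry $\Theta=\langle\cos(\zeta,P_0F)\rangle_\beta$. The bound $|\cos z-1|\le|z|^2\cosh\Im z$ and the Cauchy--Schwarz inequality give $|\Theta-1|\le C\|P_0F\|^2$. The multiplier $P_0$ is supported on the axes $p_+p_-=0$, and $\|{\bf1}_{p_+p_-=0}\,g_j\|^2\le C/L$. So $\|P_0F\|^2\le\cP/L$ by \eqref{wj}. \qed

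\subsection{The renormalization constant}\label{appZ}
We show that $z_\alpha$ has a limit as $\epsilon\to0^+$, that this limit is uniformly bounded (which is part (d)), and that in the QFT limit
\begin{equation}\label{zlimit}
z_\alpha\to\frac{\cC_\alpha}{2\pi}\,\ee^{m_\alpha},\qquad m_\alpha\define\int_{-\pi}^\pi\frac{\ud k}{2\pi}\sum_\pm(\rho_s^\pm)_{rr}\bigl(\gamma_E-\ln2v_s^\pm\bigr).
\end{equation}
The exponent in \eqref{z} is minus
\[
\frac{\pi a}{L^2}\sum_{\vp\in\Lambda_s^*}\ee^{-\epsilon|p_s|}\mu_\vp(\phi^1)_{\alpha\alpha}.
\]
We split this sum into three parts.

The first part is $|p_s|>\pi/a$, where $h=1$. It equals $(2\pi/L)\sum_{p>\pi/a}\ee^{-\epsilon p}\phi^1(p)$. After adding $\gamma_E+\ln(\pi\epsilon/a)$, it has a limit as $\epsilon\to0^+$. Comparison with the integral shows that this limit is $O(a)$ and converges as $L\to\infty$. The other terms are finite in number, and we put $\epsilon=0$ in them. They form a Riemann sum, so $z_\alpha$ converges as $L\to\infty$ at fixed $a$.

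The second part is the sum over $a\vp\in Q$ with $\mu_\vp$ replaced by $\mu^s_{p_s,ap_{-s}}$. By \eqref{atoms}, the sum over $p_s$ gives $\sum_\pm(\rho^\pm_s)_{rr}\,{\rm arsinh}(\pi v^\pm_s/a)+O(1/L)$. Averaging over $k=ap_{-s}$ we get
\[
K_s\ln\frac{\ee^{\gamma_E}\pi}a-m_\alpha+O\Bigl(a+\frac1L+a^\vartheta\ln\frac\pi a\Bigr).
\]

The third part is the difference. With $\lambda=(1+u^2)^{1/2}$ we have
\[
\phi^1(\omega)=\frac2\pi\int_0^\infty\frac{\ud u}\lambda\,\Im\frac1{\omega-\ii\lambda}.
\]
Insert Lemma~\ref{lemRes}(b) and use $\lambda/(\lambda+|p_{-s}|)\le\lambda^{1/2}(1+|p_{-s}|)^{-1/2}$. In terms of $\vk=a\vp$, the result is
\[
\frac1a\bigl\|([\mu_\vp]_{ss}-\mu^s_{p_s,k_{-s}})(\phi^1)\bigr\|\le\frac C{(a+|k_s|)^{1-\vartheta}}+\frac C{(a+|k_+|)^{1/2}(a+|k_-|)^{1/2}}.
\]
The mesh of $\vk$ is $2\pi a/L\le2\pi a$. So the third part is the integral over $Q$ of a step function bounded by $C(|k_s|^{\vartheta-1}+|k_+k_-|^{-1/2})$, which is integrable. Since $a^{-1}\phi^1(\omega/a)\to1/|\omega|$, dominated convergence gives the limit $-\ln\cC_\alpha$. Adding the three parts proves (d) and \eqref{zlimit}. \qed

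\section{Quantum field theory limit: additional details}\label{appB}
\subsection{Proof of Theorem~\ref{thmChains}}\label{appChains}
We know the limits of $\Theta$ and $z_\alpha$, so only $X$ remains. Its terms are
\begin{equation}\label{fourier}
(g_j,Y_{jl}g_l)=\frac a{L^2}\sum_{\vp\in\Lambda^*_{s_j}\cap\Lambda^*_{s_l}}\frac{\ee^{\ii\vp\cdot(\vx_j-\vx_l)}\,Y_{jl}(\vp)_{\alpha_j\alpha_l}}{(1+p_{s_j}^2)^{1/2}(1+p_{s_l}^2)^{1/2}}.
\end{equation}
The matrix $Y_{jl}(\vp)$ is bounded and independent of $L$. It is continuous away from the axes and from the boundary of $Q/a$. Hence these Riemann sums converge as $L\to\infty$, which proves (a).

If $s_j\ne s_l$, the sum is restricted to $a\vp\in Q$, and
\begin{equation}\label{cross}
|(g_j,Y_{jl}g_l)|\le\cP\,a\ln^2(2/a).
\end{equation}
For (b) we can therefore assume that all $s_j$ equal $s$.

Off the axes, $M(\vp)$ is invertible and $\mu_\vp(1/\omega)=D^{-1}$. We can then use \eqref{F} also in the first term of \eqref{X}, and we insert \eqref{rest}. The function $\chi$ drops out. The momenta $\pm\vp$ together contribute $-(2\pi a/L^2)[\cI(\vp)+\cI(-\vp)]$ to $X$, where
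\begin{equation}\label{I}
\cI(\vp)=\sum_{j<l}q_jq_l\,\ee^{\ii\vp\cdot(\vx_j-\vx_l)}\mu_\vp(E_{t_{jl}})_{\alpha_j\alpha_l}+\frac12\sum_j\mu_\vp\Bigl(\frac S{\omega^2}-\frac{\phi^1}2\Bigr)_{\alpha_j\alpha_j}.
\end{equation}
(This computation applies equally to the terms with $s_j\neq s_l$.)

Write $X$ as the integral of a step function of $(p,k)=(p_s,ap_{-s})\in\R\times[-\pi,\pi]$, symmetrized under $\vp\to-\vp$. By \eqref{fourier} it is bounded by $\cP/(1+p^2)$, and both meshes tend to zero. Fix $(p,k)$ with $pk\ne0$. By Lemma~\ref{lemRes}(b), the Stieltjes transform of $[\mu_\vp]_{ss}$ converges to that of $\mu^s_{p,k}$ on $\ii[1,\infty)$. The masses are bounded, so the measures converge on continuous functions that vanish at infinity. Their supports avoid a fixed neighborhood of $0$, since $|M(\vp)|\ge\min_\pm|p_\pm|/C$. By dominated convergence,
\[
X\to-\lim_{p_0\to0^+}\int_{-\pi}^\pi\frac{\ud k}{2\pi}\int_{|p|>p_0}\ud p\ \cI^s(p,k),
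\]
where $\cI^s$ is \eqref{I} with $\mu^s_{p,k}$ in place of $\mu_\vp$ and with the phases $\ee^{\ii px_{jl}+\ii kn_{jl}}$.

By \eqref{atoms}, two integrals are needed. For $v>0$ and $p_0\to0^+$,
\begin{equation}\label{twoint}
\begin{split}
\int_{|p|>p_0}\ud p\ v\,\ee^{\ii px}E_t(vp)&=\Xi(v)-\ln\ell_v(x,t)+o(1),\\
\int_{|p|>p_0}\ud p\ v\Bigl(\frac{S(vp)}{(vp)^2}-\frac{\phi^1(vp)}2\Bigr)&=\Xi(v)+\gamma_E-\ln2v+o(1),
\end{split}
\end{equation}
locally uniformly in $v$, where
\[
\Xi(v)=-\gamma_E-\ln p_0+\int_{p_0}^\infty\frac{2\,\ud p}{p(\ee^{\beta vp}-1)}.
\]
The second integral is elementary. The first follows, with $\tau=\ii(vt-x)$, from $\int_{p_0}^\infty\ee^{-p\tau}\ud p/p=-\gamma_E-\ln(p_0\tau)+o(1)$ and
\[
\int_0^\infty\frac{2(\cosh p\tau-1)}{p(\ee^{\beta vp}-1)}\,\ud p=-\sum_{n\ge1}\ln\Bigl(1-\frac{\tau^2}{(n\beta v)^2}\Bigr)=\ln\tau-\ln\ell_v(x,t).
\]

We have $v_s^\pm(-k)=v_s^\pm(k)$ and $\rho_s^\pm(-k)=\rho_s^\pm(k)^T$. After symmetrization in $k$, the coefficient of $\Xi(v^\pm_s)$ is therefore
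\[
-\frac12\sum_{j,l}q_jq_l\,\ee^{\ii kn_{jl}}(\rho^\pm_s)_{r_jr_l},
\]
which vanishes by neutrality. The terms $\gamma_E-\ln2v$ give $-\frac12\sum_jm_{\alpha_j}$, which cancels the factors $\ee^{m_\alpha}$ from \eqref{zlimit}. The terms $\ln\ell_v$ give the formula in (b). \qed

\subsection{Proof of Theorem~\ref{thmMattis}}\label{appMattis}
\noindent{\em Part (a).} Use the sums and differences of right- and left movers as a basis, and let $k={\rm diag}(k_+,k_-)$. On $Q$,
\[
h=\begin{pmatrix}h'&0\\0&1-\gamma_1\end{pmatrix},\quad h'=\begin{pmatrix}1+\gamma_1&\gamma_2\\\gamma_2&1+\gamma_1\end{pmatrix},\quad{\rm diag}(rk_s)=\begin{pmatrix}0&k\\k&0\end{pmatrix}.
\]
Then $M^2$ is block diagonal, and with $m=kh'k/(1+\gamma_1)$ one finds
\[
h^{1/2}|M|^{-1}h^{1/2}=B^{-1}k^{-1}m^{1/2}k^{-1}\oplus Bm^{-1/2}.
\]
The entry $\alpha\alpha$ is the mean of the two entries $ss$. For a positive $2\times2$ matrix, $m^{1/2}=(m+\sqrt{\det m})({\rm tr}\,m+2\sqrt{\det m})^{-1/2}$, and here $\det m=Ak_+^2k_-^2$. So this entry is $\mathcal K(\tau)/|k_s|$, where $\tau=|k_s/k_{-s}|$ and
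\[
\mathcal K(\tau)=\frac{K+\frac12(B+B^{-1})\tau}{R(\tau)},\qquad R(\tau)=\bigl(1+2\sqrt A\,\tau+\tau^2\bigr)^{1/2}.
\]
Thus \eqref{Calpha} becomes
\[
-\ln\cC=\int_0^1\ud\tau\Bigl(\frac{\mathcal K(\tau)-K}\tau+\mathcal K(1/\tau)-K\Bigr).
\]
Formula \eqref{Cclosed} follows from $R(1)=\varrho$ and
\begin{gather*}
\int_0^1\frac{\ud\tau}R=\ln\Bigl(1+\frac2\varrho\Bigr),\qquad\int_0^1\frac{\tau+\sqrt A}R\,\ud\tau=\varrho-1,\\
\int_0^1\Bigl(\frac1R-1\Bigr)\frac{\ud\tau}\tau=-\ln\frac{\varrho(\varrho+2)}4.
\end{gather*}

\medskip
\noindent{\em Part (b).} By Theorem~\ref{thmWick} it suffices to treat $N=2$. Let $L=\infty$, $x=x_{12}$ and $t=t_{12}$. The Riemann sum in $y$ has an error $O(a)$, and $\cG_2$ and $G_\alpha$ are bounded by $\cP$. So it is enough to show that their exponents differ by at most $a\cP$.

Write $\mu_\vp$ and $\mu^s_p$ for the diagonal entries of flavor $\alpha$; the latter does not depend on $k$. Since $\mu_{-\vp}$ is the reflection of $\mu_\vp$, symmetrization in \eqref{I} turns $\ee^{\ii px}E_t-S/\omega^2$ into $\tilde\phi_p-1/(2|\omega|)$, where
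\[
\tilde\phi_p(\omega)=\frac{\cos(px-\omega t)-1}{|\omega|(\ee^{\beta|\omega|}-1)}+\frac{\ee^{\ii\sgn(\omega)(px-\omega t)}}{2|\omega|}.
\]
By \eqref{z} and \eqref{I}, $\ln\cG_2$ is the limit $\epsilon\to0^+$ of
\[
(K-1)\ln\frac{\ee^{\gamma_E}\pi}a-\ln(2\pi\epsilon)+\frac a{2\pi}\int_{|p_{-s}|<\pi/a}\ud^2p\ \ee^{-\epsilon|p_s|}\mu_\vp\Bigl(\tilde\phi_{p_s}-\frac1{2|\omega|}\Bigr).
\]
Restrict the integral to $|p_s|>p_0$. By \eqref{Calpha} and scaling, the subtracted term is
\[
K\ln\frac\pi{ap_0}-\ln\cC-\gamma_E-\ln\frac{\pi\epsilon}a+o(1)
\]
as $\epsilon,p_0\to0^+$. By \eqref{twoint},
\[
\int_{|p|>p_0}\ud p\ \mu_p^s(\tilde\phi_p)=-K(\gamma_E+\ln p_0)+\ln(2\pi G_\alpha/\cC)+o(1).
\]
Together these give the exact identity
\begin{equation}\label{rate}
\ln\cG_2-\ln G_\alpha=\frac a{2\pi}\int_{|p_{-s}|<\pi/a}\ud^2p\ (\mu_\vp-\mu^s_{p_s})(\tilde\phi_{p_s}).
\end{equation}
We show that the integral of the absolute value is at most $\cP$, using
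\[
|\tilde\phi_p(\omega)|\le\cP\,\ee^{-d|\omega|/2}\,\frac{|\omega|+\min(1,p^2)}{\omega^2}.
\]

Fix a large constant $C_0\ge1$, and first let $|p_{-s}|\le C_0|p_s|$. We have $\mu_\vp(1)\le C$ and $\mu_\vp(\omega^{-2})=(D^{-1}h^{-1}D^{-1})_{\alpha\alpha}\le C/p_s^2$, hence $\mu_\vp(|\omega|^{-1})\le C/|p_s|$. The support lies in $|\omega|\ge|p_{-s}|/C$. The same holds for $\mu^s_{p_s}$. Thus the integrand is at most
\[
\frac{\cP\,\ee^{-d|p_{-s}|/C}}{|p_s|(1+|p_s|)},
\]
and its integral over this region is at most $\cP$.

In the remaining region $a\vp\in Q$, and $\tau=p_s/p_{-s}$ is small. The Hermitian matrix $M/p_{-s}$ is an affine function of $\tau$, with a two-dimensional kernel at $\tau=0$. By Rellich's theorem \cite[Chapter~II, \S6]{Kato}, its eigenvalues and eigenvectors can be chosen analytic in $\tau$. Two eigenvalues of $M$ have modulus at least $|p_{-s}|/C$. They contribute at most $\cP\ee^{-d|p_{-s}|/C}/|p_{-s}|$, which has integral at most $\cP$ over the region.

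The other two eigenvalues are $p_s$ times analytic functions of $\tau$. By Lemma~\ref{lemRes}(b), these functions and the corresponding weights take the values in \eqref{atoms} at $\tau=0$. They are even in $\tau$, because the exchange of the flavors $(+,-s)$ and $(-,-s)$ preserves $h$ and reverses $p_{-s}$. So they differ from those values by $O(\tau^2)$. Both $\tilde\phi_p(\pm v'p)$ and its derivative in $v'$ are bounded by $\cP\ee^{-d|p|/C}/|p|$ for $v'$ near $v$. The contribution to the integrand in \eqref{rate} is therefore at most $\cP\tau^2\ee^{-d|p_s|/C}/|p_s|$. Its integral over the region is again at most $\cP$.

\medskip
\noindent{\em Part (c).} Let $L=\infty$, $(q_j)=(+,-,+,-)$ and $(\alpha_j)=(\alpha,\alpha,\alpha',\alpha')$ with $\alpha\ne\alpha'$. Only the pairing $(12)(34)$ occurs, and the truncated part of $\cG_4$ is $\cG_2\cG_2(\ee^{\Delta(y,y')}-1)$. Take test functions that factorize into a function of $y$ and a function of $(x,t)$. Let $\varphi,\varphi'$ be the products of the functions of $y$ in the two pairs. A holomorphic function on $\cT$ with boundary value zero vanishes identically \cite[Section~2-5]{SW}. So it is enough to show that
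\begin{equation}\label{sharp}
a\sum_{y,y'}\varphi(y)\varphi'(y')\bigl(\ee^{\Delta(y,y')}-1\bigr)
\end{equation}
has a limit that is not identically zero for $\vt\in\cT$. (After multiplication by $\cG_2\cG_2$ it is bounded by $\cP$, by the proof of Theorem~\ref{thmWick}.)

If $\gamma_2=0$, take $\alpha=(+,s)$ and $\alpha'=(-,s)$. The relevant blocks of the multipliers do not depend on $p_{-s}$, so $\Delta=0$ for $y\ne y'$. By Appendix~\ref{appChains}, \eqref{sharp} tends to $(\ee^{\Delta_0}-1)\int\varphi\varphi'$, where
\[
\Delta_0=\frac{K'}2\sum_{j\le2<l}q_jq_l\sum_\pm\ln\ell_v(\pm x_{jl},t_{jl}).
\]
This function is not constant, since $K'\ne0$ for $\gamma_1\ne0$.

If $\gamma_2\ne0$, take $\alpha=(+,+)$ and $\alpha'=(+,-)$. By \eqref{cross} we can replace $\ee^\Delta-1$ by $\Delta$. Insert \eqref{fourier}, in which $Y_{jl}(\vp)$ does not depend on $a$ for $a\vp\in Q$. The sums $a\sum_y\varphi(y)\ee^{\ii py}$ converge to the Fourier transform $\hat\varphi(p)$, and they are $O((1+|p|)^{-2})$ uniformly for $|p|\le\pi/a$. So \eqref{sharp} converges. By \eqref{I}, the derivative $\partial_{t_1}\partial_{t_3}$ of the limit is
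\[
-\frac1{2\pi}\int\ud^2p\ \hat\varphi(p_-)\hat\varphi'(-p_+)\,\ee^{\ii p_+x_1-\ii p_-x_3}\,\mu_\vp\Bigl(\frac{\omega\,\ee^{-\ii\omega t_{13}}}{1-\ee^{-\beta\omega}}\Bigr)_{\alpha\alpha'},
\]
where $\mu_\vp$ is now the matrix measure for the constant matrix \eqref{hMattis}. Choose $\varphi,\varphi'$ Gaussian. If this expression vanished for all $x_1,x_3,t_{13}$, then $(\mu_\vp)_{\alpha\alpha'}$ would vanish on $\omega>0$ for almost every $\vp$. By the symmetry $\vp\to-\vp$ it would also vanish on $\omega<0$. This is impossible, because its total mass is $h_{\alpha\alpha'}=\gamma_2/2$. \qed

\subsection{Proof of Proposition~\ref{propDens}}\label{appDens}
A density in position $m$ of the product, smeared in space, is $\xi(e'_m)$ with
\[
e'_m=(2\pi)^{-1/2}\ee^{\ii Mt_m}h^{-1/2}e_m .
\]
Here $e_m$ is the regularized restriction of $\sqrt af_m$ to the channels of flavor $\alpha_m$. We have $\|e_m\|=O(1)$ and, by Parseval's identity on each axis, $\|{\bf1}_{p_+p_-=0}\,e_m\|^2=O(1/L)$.

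Insert $\ee^{-\ii\lambda_m\xi(e_m')}$ in place of each density, and apply $\ii\partial/\partial\lambda_m$ at $\lambda_m=0$. In the derivation of \eqref{X}, $F$ becomes $F+\sum_m\lambda_me'_m$. Apart from terms $\lambda_m^2$, which do not contribute, $X$ changes by
\[
\sum_m\lambda_m\Gamma_m-\sum_{m<m'}\lambda_m\lambda_{m'}\bigl(e'_m,(S(M)+M/2)e'_{m'}\bigr),
\]
where
\[
\Gamma_m=-\bigl(e'_m,(\chi S)(M)F\bigr)-\ii\sum_jq_j\Bigl(e'_m,\Bigl[\frac{((1-\chi)S)(M)}M+\frac{\sgn(j-m)}2\Bigr]\ee^{\ii Mt_j}u_j\Bigr).
\]
For $\vt\in\cT$ the resulting functions of $M$ decay exponentially, as in \eqref{Edecay}. Hence $\Gamma_m=\sum_j(e_m,Y'_{mj}g_j)$, with multipliers that are bounded by $\cP$ and independent of $y_j$.

By Bessel's inequality, $\sum_{y_j}|(e_m,Y'_{mj}g_j)|^2\le\cP\|e_m\|^2$. Count the sums over $y$ as in the proof of Theorem~\ref{thmWick}, and use the Cauchy--Schwarz inequality in the sum that contains $y_j$. This shows that every term containing a factor $\Gamma_m$ is $O(\sqrt a)$. By \eqref{gauss}, every term in which $\Theta$ is differentiated is $O(L^{-1/2})$.

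What remains is the fermion correlation function multiplied by the Wick sum of the contractions $(e'_m,(S(M)+M/2)e'_{m'})$. The Fourier coefficients of $e_m$, rescaled and viewed as step functions, converge in $L^2(\R^2)$ to the Fourier transform of $f_m$. The multipliers in the contractions are bounded by $\cP$ and converge off the axes, since $h(a\vp)\to h_0$. This gives \eqref{JJ}, and Lemma~\ref{lemBV} completes the proof. \qed

\end{document}
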